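\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathcal X}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Two-level approximation in a double well]{A short proof of the
two-level approximation for the nonlinear Schr\"odinger equation with
double well potential}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Sacchetti proved that the one-dimensional cubic Schr\"odinger equation with a
symmetric double well is described in the semiclassical limit, over any fixed
number of beating periods, by a two-level system with an exponentially small
error. We give a short and self-contained proof under the original
assumptions. One spectral gap inequality is used twice: applied to the
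solution it bounds the higher modes, and applied to the modulus of the second
eigenfunction it bounds the overlap of the single-well states. No WKB
analysis is required.
\end{abstract}

\maketitle

\section{Introduction}

The Gross--Pitaevskii equation
\begin{equation}\label{gp}
i\hbar\dot\psi=H_0\psi+\epsilon|\psi|^2\psi,\qquad
H_0=-\frac{\hbar^2}{2m}\frac{d^2}{dx^2}+V,\qquad \epsilon\in\R,
\end{equation}
with a symmetric double well $V$, is a basic model of the competition between
tunnelling and self-interaction. For $\epsilon=0$ a superposition of the two
lowest eigenstates beats between the wells with period $\pi\hbar/\omega$,
where $2\omega$ is the distance between the two eigenvalues. For
$\epsilon\neq0$ one usually replaces \eqref{gp} by a system of two ordinary
differential equations (see \cite{RSFS}, and \cite{GMS} for a nonlocal
nonlinearity). The main result of Sacchetti's paper, \cite[Theorem 3]{S1},
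states that this causes an exponentially small error, as $\hbar\to0$, on the
time scale $\hbar/\omega$. Our purpose is to give a simpler proof of it
(Theorem \ref{main} below).

The error has two sources: the component $\psi_c$ of the solution outside the
two lowest modes, and the overlap of the single-well states
$\varphi_R,\varphi_L$. In \cite{S1} the first is estimated by splitting
Duhamel's formula into three terms, integrating by parts in time and applying
Gronwall's lemma. The second is taken from WKB theory. Other nonlinearities
and dimensions are treated in \cite{S2}, and longer times are reached by
normal forms in \cite{BS2}.

The closest work, and the simplest approach known to us, is that of Bambusi
and Sacchetti \cite{BS1}. The idea of controlling $\psi_c$ by conservation of
energy, which we use, is theirs (see \cite{BMSW} for energy estimates in a
related reduction problem). They assume that $V$ is smooth and confining, and
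they argue through the Hessian of the energy on the unit sphere, in
exponential coordinates near the manifold of its minimizers. For the overlap,
and for the comparison with the two-level system, they rely on WKB theory and
on \cite{S2}.

Here both sources of error are handled by the elementary inequality
\[
\gamma\hbar\,\|\Pi_cf\|^2\le\langle f,H_0f\rangle-\lambda_1,\qquad \|f\|=1,
\]
where $\lambda_1$ is the ground state energy, $\Pi_c$ removes the two lowest
modes and $\gamma>0$ is a constant. The choice $f=\psi(t)$ replaces the
Duhamel analysis of \cite{S1} and the geometry of \cite{BS1}. The choice
$f=|\varphi_2|$, the modulus of the second eigenfunction, replaces the WKB
estimate of the overlap; we have not seen it used for this purpose before.
The remainder in the two-level equations is then bounded in one line, without
expanding the cubic term, and the final Gronwall step is as in \cite{S1}. All
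the semiclassical facts we need are proved below. From linear theory the
proof takes only the spectral theorem and Sturm's oscillation theorem.

Section 2 contains the assumptions and the linear estimates.

Section 3 derives the a priori bounds from the conservation laws (Theorem
\ref{apriori}).

Section 4 introduces the two-level system and bounds the remainder.

Section 5 concludes the proof of the main result (Theorem \ref{main}).

Section 6 is a complement, not needed for the main result. It recovers the
rate $\omega^\alpha$, $\alpha<1$, stated in \cite[Remark 6]{S1} (Theorem
\ref{sharp}).

\section{Assumptions and linear estimates}

We write $\|\cdot\|_p$ for the norm of $L^p(\R)$ and
$\|\cdot\|=\|\cdot\|_2$. Scalar products are antilinear in the first
argument. Throughout, $\hbar\in(0,\hbar^\star]$ with $\hbar^\star$ small. The
letter $C$ stands for positive constants that may change from one occurrence
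to the next and do not depend on $\hbar$, $\epsilon$, $t$ or the initial
state.

\subsection{The potential}
We keep the class of potentials of \cite{S1}.

\begin{hypothesis}\label{hypV}
The function $V\in C^2(\R)$ is real and even. It attains its minimum $V_{min}$
exactly at two points $\pm a$, $a>0$. Moreover $V''(a)>0$ and
$\liminf_{|x|\to\infty}V(x)>V_{min}$.
\end{hypothesis}

After subtracting a constant from $V$ and making a fixed unitary dilation of
$x$, which multiplies $\epsilon$ by a constant, we may suppose that
$V_{min}=0$ and $2m=1$. Then $H_0$ is the self-adjoint operator of the form
\[
Q(f)=\hbar^2\|f'\|^2+\int V|f|^2\,dx,\qquad
f\in\X=\{f\in H^1(\R):Q(f)<\infty\}.
\]
We denote the associated sesquilinear form by $Q(f,g)$. Lemmas \ref{gap} and
\ref{split} are weak versions of classical results \cite{HS,Si}, and they
have short direct proofs.

\begin{lemma}\label{gap}
The spectrum of $H_0$ begins with two eigenvalues
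$0\le\lambda_1\le\lambda_2\le C\hbar$, counted with multiplicity. The rest of
it lies in $[\lambda_2+\gamma\hbar,\infty)$, with $\gamma>0$ independent of
$\hbar$.
\end{lemma}

\begin{proof}
Let $\nu=\sqrt{V''(a)/2}$, so that $V(\pm a+y)=(\nu^2+o(1))y^2$ as $y\to0$.
The two functions $(\ell-|x\mp a|)_+$, with $\ell^2=5\hbar/\nu$, have
disjoint supports and Rayleigh quotient
\[
\frac{3\hbar^2}{\ell^2}+(\nu^2+o(1))\frac{\ell^2}{10}=(1.1+o(1))\,\nu\hbar .
\]
So the spectral subspace of $[0,1.2\,\nu\hbar]$ has dimension at least two.

Now take $\ell^2=\sqrt2\,\hbar/\nu$, and let $f\in\X$ vanish at $a$ and $-a$.
On each of the four intervals $I$ of length $\ell$ with an endpoint at
$\pm a$, the Cauchy--Schwarz inequality gives
$\int_I|f|^2\le\frac12\ell^2\int_I|f'|^2$. Outside these intervals
$V\ge(\nu^2+o(1))\ell^2$, by Hypothesis \ref{hypV}. Hence
\[
Q(f)\ge\min\Big\{\frac{2\hbar^2}{\ell^2},(\nu^2+o(1))\ell^2\Big\}\|f\|^2
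=(\sqrt2+o(1))\,\nu\hbar\,\|f\|^2
\]
on a subspace of $\X$ of codimension two. So the spectral subspace of
$[0,1.4\,\nu\hbar]$ has dimension at most two, and we can take
$\gamma=\nu/5$.
\end{proof}

Sturm's oscillation theorem says that the eigenvalues below the essential
spectrum are simple and that the $j$-th eigenfunction has exactly $j-1$ zeros
\cite[Chapter 9]{T}. Since $V$ is even, we can therefore choose real
normalized eigenfunctions $\varphi_1,\varphi_2$ with $\varphi_1$ even and
positive and $\varphi_2$ odd. Let $\Pi$ be the orthogonal projection onto
their span and let $\Pi_c=1-\Pi$.

\begin{lemma}\label{basic}
If $f\in\X$ and $\|f\|=1$, then
\begin{gather}
\|f\|_4^4\le\|f\|_\infty^2\le\hbar^{-1}Q(f)^{1/2},\label{sob}\\
\gamma\hbar\,\|\Pi_cf\|^2\le Q(f)-\lambda_1.\label{coer}
\end{gather}
\end{lemma}

\begin{proof}
Integrating $(|f|^2)'$ from $-\infty$ and from $+\infty$ gives
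$|f(x)|^2\le\|f\|\,\|f'\|$, whence \eqref{sob}. Inequality \eqref{coer} reads
$H_0-\lambda_1\ge\gamma\hbar\,\Pi_c$, which holds by Lemma \ref{gap}.
\end{proof}

\subsection{Splitting and overlap}
Set
\[
\omega=\frac{\lambda_2-\lambda_1}2,\quad
\Omega=\frac{\lambda_2+\lambda_1}2,\quad
\varphi_R=\frac{\varphi_1+\varphi_2}{\sqrt2},\quad
\varphi_L=\frac{\varphi_1-\varphi_2}{\sqrt2}.
\]
We have $\varphi_L(x)=\varphi_R(-x)$ and $Q(\varphi_{R,L})=\Omega\le C\hbar$.
Thus, by \eqref{sob},
\begin{equation}\label{c}
c:=\|\varphi_{R,L}\|_4^4\le\|\varphi_{R,L}\|_\infty^2\le C\hbar^{-1/2}.
\end{equation}

\begin{lemma}\label{split}
There is $\Gamma>0$, independent of $\hbar$, such that
$\omega\le Ce^{-\Gamma/\hbar}$.
\end{lemma}

\begin{proof}
Let $\rho=a/3$. Fix $\kappa>0$ such that $V-\lambda_1\ge\kappa^2$ on
$[0,2\rho]$ for all small $\hbar$, and let $g(x)=\cosh(\kappa x/\hbar)$. The
Wronskian $\varphi_1'g-\varphi_1g'$ vanishes at $0$, and on $[0,2\rho]$ its
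derivative is $\hbar^{-2}(V-\lambda_1-\kappa^2)\varphi_1g\ge0$. So
$\varphi_1/g$ is nondecreasing there, which gives
$\varphi_1(x)\le2e^{-\kappa\rho/\hbar}\varphi_1(x+\rho)$ for $0\le x\le\rho$.
Therefore
\[
p:=\int_{-\rho}^{\rho}\varphi_1^2\,dx\le4e^{-2\kappa\rho/\hbar}.
\]
Let $\theta(x)=x/\rho$ for $|x|\le\rho$ and $\theta(x)=\operatorname{sgn}x$
otherwise. The function $\theta\varphi_1$ is odd, hence orthogonal to
$\varphi_1$, and so
\[
\lambda_2\|\theta\varphi_1\|^2\le Q(\theta\varphi_1)
=Q(\theta^2\varphi_1,\varphi_1)+\hbar^2\|\theta'\varphi_1\|^2
=\lambda_1\|\theta\varphi_1\|^2+\hbar^2\rho^{-2}p .
\]
Since $\|\theta\varphi_1\|^2\ge1-p$, the lemma follows with
$\Gamma=2\kappa\rho$.
\end{proof}

The next lemma is the first use of \eqref{coer}.

\begin{lemma}\label{overlap}
The overlap $\mu:=\|\varphi_R\varphi_L\|_1$ satisfies
$\mu^2\le2\omega/(\gamma\hbar)$.
\end{lemma}

\begin{proof}
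The function $f=|\varphi_2|$ is normalized and $Q(f)=\lambda_2$. It is even,
hence orthogonal to $\varphi_2$. Since
$2\varphi_R\varphi_L=\varphi_1^2-\varphi_2^2=(\varphi_1-f)(\varphi_1+f)$, the
Cauchy--Schwarz inequality and \eqref{coer} give
\[
\mu^2\le\tfrac14\|\varphi_1-f\|^2\|\varphi_1+f\|^2
=1-\langle\varphi_1,f\rangle^2=\|\Pi_cf\|^2
\le\frac{\lambda_2-\lambda_1}{\gamma\hbar}.\qedhere
\]
\end{proof}

\begin{remark}
Testing a form with the modulus of an eigenfunction is the classical way to
prove that ground states are positive. The first inequality above is known in
statistics as Le Cam's inequality. For a Hartree double well, the analogues
of $\|\varphi_1^2-\varphi_2^2\|_1$ and $\|\varphi_1-|\varphi_2|\|$ are
estimated by Olgiati and Rougerie \cite{OR}, using Agmon estimates and
quasimodes.
\end{remark}

\subsection{The parameter and the initial state}

\begin{hypothesis}\label{hypE}
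We have $|\epsilon|\le C\omega$. The initial state $\psi^0$ satisfies
$\|\psi^0\|=1$ and $\Pi_c\psi^0=0$.
\end{hypothesis}

Our small parameter is
\begin{equation}\label{beta}
\beta:=\omega+|\epsilon|\hbar^{-1/2}\le C\hbar^{-1/2}\omega
\le C\hbar^{-1/2}e^{-\Gamma/\hbar}.
\end{equation}

\begin{remark}\label{eta}
The standing assumption (11) of \cite{S1} is that $\eta=\epsilon c/\omega$ is
bounded. (It is printed with $c^{1/2}$ in place of the constant $c$ of
\cite[(27)]{S1}.) In either form it implies $|\epsilon|\le C\omega$, because
$c\ge C^{-1}\hbar^{-1/2}$. To see this, note that
$\int V\varphi_R^2\le\Omega$, so the set $\{V\le2\Omega\}$ carries at least
half of the mass of $\varphi_R$. This set has measure at most $C\hbar^{1/2}$,
and the Cauchy--Schwarz inequality gives $\frac14\le C\hbar^{1/2}c$.
\end{remark}

\section{Conservation laws and a priori estimates}

Let $N(z)=|z|^2z$, so that
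\begin{equation}\label{lip}
|N(z)-N(w)|\le3\max\{|z|,|w|\}^2\,|z-w|,\qquad z,w\in\C.
\end{equation}
As in \cite{S1}, we remove the phase $e^{-i\Omega t/\hbar}$ from the solution
of \eqref{gp} and study
\begin{equation}\label{nls}
i\hbar\dot\psi=(H_0-\Omega)\psi+\epsilon N(\psi),\qquad\psi(0)=\psi^0.
\end{equation}

We recall the standard local theory. The space $\X$, with norm
$(Q(f)+\|f\|^2)^{1/2}$, embeds in $L^\infty$. So $N$ is Lipschitz on its
bounded subsets, while $U(t)=e^{-it(H_0-\Omega)/\hbar}$ is unitary on it.
Picard iteration gives a solution $\psi\in C(J,\X)\cap C^1(J,\X^*)$ on a
maximal interval $J$, and $J=\R$ if $\psi$ stays bounded in $\X$. By
\eqref{lip} the solution is unique in $C(J,H^1)$. Since $U(-t)\psi(t)$ is
$C^1$ with values in $\X$, and $N(\psi)\in C(J,\X)$, we may compute
\begin{gather*}
\frac d{dt}\|\psi\|^2=\frac{2\epsilon}\hbar\im\langle\psi,N(\psi)\rangle=0,
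\qquad
\frac d{dt}Q(\psi)=\frac{2\epsilon}\hbar\im Q(\psi,N(\psi)),\\
\frac d{dt}\,\frac\epsilon2\|\psi\|_4^4
=2\epsilon\re\langle N(\psi),\dot\psi\rangle
=\frac{2\epsilon}\hbar\im Q(N(\psi),\psi).
\end{gather*}
Thus $\|\psi\|=1$, and the energy
\[
E(\psi)=Q(\psi)-\Omega\|\psi\|^2+\frac\epsilon2\|\psi\|_4^4
\]
is conserved. We put $\psi_c=\Pi_c\psi$ and use \eqref{coer} for the second
time.

\begin{theorem}\label{apriori}
Under Hypotheses \ref{hypV} and \ref{hypE} the solution of \eqref{nls} is
global, and
\[
\|\psi(t)\|_\infty^2\le C\hbar^{-1/2},\qquad
\|\psi_c(t)\|^2\le C\beta/\hbar,\qquad\forall t\in\R.
\]
\end{theorem}

\begin{proof}
Let $y=Q(\psi(t))^{1/2}$ and $y_0=Q(\psi^0)^{1/2}\le\lambda_2^{1/2}$. By the
conservation laws and \eqref{sob},
\[
y^2-y_0^2=\frac\epsilon2\big(\|\psi^0\|_4^4-\|\psi(t)\|_4^4\big)
\le\frac{|\epsilon|}{2\hbar}(y+y_0).
\]
Hence $y\le\lambda_2^{1/2}+|\epsilon|/(2\hbar)$, and $J=\R$. We square this
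bound and use $\lambda_2\le C\hbar$ and $|\epsilon|\le C\hbar^{3/2}$:
\[
Q(\psi(t))\le\lambda_2+C|\epsilon|\hbar^{-1/2}\le\lambda_1+C\beta\le C\hbar .
\]
Both estimates now follow from Lemma \ref{basic}.
\end{proof}

\section{The two-level system}

For $j=R,L$ let $a_j(t)=\langle\varphi_j,\psi(t)\rangle$, so that $|a_j|\le1$
and $\psi=a_R\varphi_R+a_L\varphi_L+\psi_c$. We have
$(H_0-\Omega)\varphi_{R,L}=-\omega\varphi_{L,R}$ and
$\langle\varphi_j,N(a_j\varphi_j)\rangle=cN(a_j)$. Projecting \eqref{nls}
therefore gives
\begin{equation}\label{sysa}
i\hbar\dot a_{R,L}=-\omega a_{L,R}+\epsilon cN(a_{R,L})+\epsilon r_{R,L},
\qquad r_j=\langle\varphi_j,N(\psi)-N(a_j\varphi_j)\rangle .
\end{equation}
The \emph{two-level approximation} is the solution of
\begin{equation}\label{sysb}
i\hbar\dot b_{R,L}=-\omega b_{L,R}+\epsilon cN(b_{R,L}),\qquad
b_{R,L}(0)=a_{R,L}(0).
\end{equation}
This system conserves $|b_R|^2+|b_L|^2=1$, so its solution is global.

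\begin{lemma}\label{rem}
For all $t$ and $j=R,L$ we have $|r_j|\le C\hbar^{-1/2}(\mu+\|\psi_c\|)$.
\end{lemma}

\begin{proof}
By Theorem \ref{apriori} and \eqref{c}, both $|\psi|^2$ and
$|a_R\varphi_R|^2$ are at most $C\hbar^{-1/2}$. So \eqref{lip} gives
\[
|r_R|\le C\hbar^{-1/2}\int|\varphi_R|\,|a_L\varphi_L+\psi_c|\,dx
\le C\hbar^{-1/2}(\mu+\|\psi_c\|).
\]
For $r_L$, exchange $R$ and $L$.
\end{proof}

\section{Stability of the approximation}

We can now prove Theorem 3 of \cite{S1}. Recall that $\Gamma>0$ is the
constant of Lemma \ref{split}.

\begin{theorem}\label{main}
Assume Hypotheses \ref{hypV} and \ref{hypE}. Let $\psi$ solve \eqref{nls} and
let $b_R,b_L$ solve \eqref{sysb}. For every $\tau'>0$ there is $C>0$,
independent of $\epsilon$, $\hbar$, $t$ and $\psi^0$, such that
\[
|a_{R,L}(t)-b_{R,L}(t)|\le Ce^{-\Gamma/(4\hbar)}\qquad\text{and}\qquad
\|\psi_c(t)\|\le Ce^{-\Gamma/(4\hbar)}
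\]
for all $\hbar\in(0,\hbar^\star]$ and $t\in[0,\hbar\tau'/\omega]$. The second
estimate holds for all $t\in\R$.
\end{theorem}

\begin{proof}
The second estimate follows from Theorem \ref{apriori} and \eqref{beta}. For
the first, let
\[
T=\hbar\tau'/\omega,\qquad M=\max_{0\le t\le T}\|\psi_c(t)\|,\qquad
D(t)=\max_{j=R,L}|a_j(t)-b_j(t)|.
\]
Subtract \eqref{sysb} from \eqref{sysa}. By \eqref{lip}, \eqref{c} and Lemma
\ref{rem}, for $0\le t\le T$,
\[
\hbar D(t)\le\int_0^t\Big[(\omega+3|\epsilon|c)D+|\epsilon|\max_j|r_j|\Big]ds
\le C\beta\int_0^t(D+\mu+M)\,ds .
\]
Gronwall's lemma yields
\begin{equation}\label{gron}
D(t)\le(\mu+M)\,e^{C\tau'\beta/\omega},\qquad0\le t\le T.
\end{equation}
By Lemma \ref{overlap} and Theorem \ref{apriori},
$\mu+M\le C(\beta/\hbar)^{1/2}$. With \eqref{beta} we obtain
\[
D(t)\le C\hbar^{-3/4}
\exp\Big(-\frac\Gamma{2\hbar}+\frac{C\tau'}{\hbar^{1/2}}\Big)
\le Ce^{-\Gamma/(4\hbar)},
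\]
where the last constant depends on $\tau'$.
\end{proof}

\begin{remark}
Let $X$ be a fixed real, bounded, odd function. Since $\varphi_R\varphi_L$ is
even, Theorem \ref{main} gives, for $0\le t\le\hbar\tau'/\omega$,
\[
\langle\psi,X\psi\rangle
=\langle\varphi_R,X\varphi_R\rangle\big(|b_R|^2-|b_L|^2\big)
+O(e^{-\Gamma/(4\hbar)}).
\]
This is the formula from which \cite[Section 6]{S1} reads off the destruction
of the beating motion for large $|\eta|$.
\end{remark}

\section{Size of the error in terms of the splitting}

The argument above gives an error of roughly $\omega^{1/2}$. To reach every
power below one, it is enough to insert better bounds for $\mu$ and $M$ in
\eqref{gron}.

\begin{theorem}\label{sharp}
In the setting of Theorem \ref{main}, let $\delta=\omega/\hbar$ and
$K=\beta/\omega$. For $t\in[0,\hbar\tau'/\omega]$, with $C$ depending on
$\tau'$,
\[
\|\psi_c(t)\|\le CK^2\delta,\qquad
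|a_{R,L}(t)-b_{R,L}(t)|\le Ce^{CK}\delta\,|\log\delta| .
\]
In particular, both quantities are $O(\omega^\alpha)$ for every $\alpha<1$.
\end{theorem}

\begin{proof}
\emph{The overlap.} For $s>0$ the operator $S=e^{-s(H_0-\lambda_1)}$ maps
nonnegative functions to nonnegative functions. This follows from
$Q(|g|)\le Q(g)$ by the Beurling--Deny criterion
\cite[Theorem XIII.50]{RS}. For
$f=|\varphi_2|=\langle\varphi_1,f\rangle\varphi_1+\Pi_cf$ we thus have,
pointwise,
\[
(1-2\omega s)f\le e^{-2\omega s}f=|S\varphi_2|\le Sf\le\varphi_1+S\Pi_cf .
\]
Hence $\|(f-\varphi_1)_+\|\le2\omega s+e^{-\gamma\hbar s}$, by Lemma
\ref{gap}. Choose $s=|\log\delta|/(\gamma\hbar)$. Since $f^2-\varphi_1^2$ has
integral zero,
\[
\mu=\int(f^2-\varphi_1^2)_+\,dx\le2\|(f-\varphi_1)_+\|
\le C\delta\,|\log\delta| .
\]

\emph{The higher modes.} The function $u=\Pi\psi$ satisfies
$\|u\|_\infty^2\le C\hbar^{-1/2}$, by \eqref{c}, and $i\hbar\dot u=G+F$ with
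\[
G=(H_0-\Omega)u+\epsilon\Pi N(u),\qquad F=\epsilon\Pi[N(\psi)-N(u)].
\]
On $[0,T]$ we have $\|G\|\le C\beta$ and, by \eqref{lip} and Theorem
\ref{apriori}, $\|F\|\le C\beta M$. Moreover
$\frac d{dt}E(u)=2\re\langle G,\dot u\rangle=\frac2\hbar\im\langle G,F\rangle$.
Since $E(\psi(t))=E(\psi^0)=E(u(0))$, it follows that
\[
E(\psi)-E(u)\le C\beta^2MT/\hbar=C\tau'K^2\omega M\qquad\text{on }[0,T].
\]
On the other hand, Lemma \ref{gap} and the inequality
$\big||\psi|^4-|u|^4\big|\le C\hbar^{-1/2}(|\psi|+|u|)|\psi_c|$ give
\[
E(\psi)-E(u)=Q(\psi_c)-\Omega\|\psi_c\|^2
+\frac\epsilon2\big(\|\psi\|_4^4-\|u\|_4^4\big)
\ge\gamma\hbar\|\psi_c\|^2-CK\omega M .
\]
As $K\ge1$, taking the maximum over $[0,T]$ yields
$\gamma\hbar M^2\le CK^2\omega M$, that is, $M\le CK^2\delta$.

The bound on $a_{R,L}-b_{R,L}$ now follows from \eqref{gron}. The last
assertion follows from $K\le C\hbar^{-1/2}$ and Lemma \ref{split}.
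\end{proof}

\begin{remark}
If $\eta$ is bounded then so is $K$, by Remark \ref{eta}. The two errors are
then $O(\omega/\hbar)$ and $O\big((\omega/\hbar)\log(\hbar/\omega)\big)$.
\end{remark}

\end{document}
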